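\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Vc}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\Npt}{N_{\mathrm{pt}}}
\newcommand{\Nhyp}{N_{\mathrm{hyp}}}
\DeclareMathOperator{\conv}{conv}

\title[Tverberg's theorem with tolerance]{An elementary proof of the sharp bounds for Tverberg's theorem with tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Lopez and Sober\'on: the number of points in $\R^d$ needed for a partition into $r$ parts whose convex hulls still meet after any $t$ deletions is $rt+\Theta_{d,r}(t^{1/2-1/(2d)})$. No result from discrepancy theory is assumed. The upper bound comes from the second derivative test and the lower bound from Bessel's inequality, with constants that depend polynomially on $d$ and $r$.

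The same tools remove the logarithmic factor from their bound for families of hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}

Tverberg's theorem says that \textit{every set of $(r-1)(d+1)+1$ points in $\R^d$ has a partition into $r$ parts whose convex hulls share a point} \cite{Tve66}. With more points, one can ask for the intersection to survive deletions. A partition $X=X_1\sqcup\dots\sqcup X_r$ has \textit{tolerance} $t$ if $\bigcap_{i=1}^r\conv(X_i\setminus C)\ne\emptyset$ whenever $|C|\le t$. Let $\Npt(t,d,r)$ be the least $n$ such that every $n$-point set in $\R^d$ has a partition of this kind.

The problem goes back to Larman \cite{Lar72}, and Mulzer and Stein solved it on the line \cite{MS14}. For fixed $d$ and $r$, Garc\'ia-Col\'in, Raggi, and Rold\'an-Pensado proved that $\Npt(t,d,r)-rt=o(t)$ \cite{GRR17}, and Sober\'on reduced this to $\sqrt t$ times a polylogarithmic factor \cite{Sob18}. Lopez and Sober\'on recently showed that the correct order is $t^{1/2-1/(2d)}$ \cite[Theorem 1]{LS26}. Our purpose is to give a simpler proof of their theorem. We include polynomial constants, whose existence they state without proof.

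\begin{theorem}\label{thm:points}
There is an absolute constant $K$ such that, for all integers $t\ge1$ and $d,r\ge2$,
\[
\frac{1}{15\,d\,r^{1/4}}\;t^{1/2-1/(2d)}\ \le\ \Npt(t,d,r)-rt\ \le\ Kd^3r^5\,t^{1/2-1/(2d)}.
\]
\end{theorem}

The argument also applies to hyperplanes. The \textit{regression hull} $D(Y)$ of a family $Y$ of hyperplanes consists of the points $q$ such that each closed ray from $q$ meets, or is parallel to, some member of $Y$. Define $\Nhyp(t,d,r)$ like $\Npt(t,d,r)$, with hyperplanes in place of points and $D$ in place of $\conv$. The next bound appears in \cite[Theorem 2]{LS26} with an extra factor $\sqrt{\log(t+1)}$ in the error term.

\begin{theorem}\label{thm:hyperplanes}
For all integers $t\ge1$ and $d,r\ge2$,
\[
\Nhyp(t,d,r)=rt+O_{d,r}\bigl(t^{1/2-1/(2d)}\bigr).
\]
\end{theorem}

Lopez and Sober\'on translate tolerance into the discrepancy of halfspaces and then invoke three theorems. The first is Matou\v{s}ek's two-color upper bound \cite{Mat95}, which rests on Haussler's packing lemma \cite{Hau95} and the entropy method. The second is the passage from two colors to $r$ colors by Doerr and Fouz \cite{DF10}. The third is Alexander's lower bound \cite{Ale90}, in the version that Chazelle, Matou\v{s}ek, and Sharir obtained by finite differencing \cite{CMS95}. We keep the short translation, which we reprove in Lemmas \ref{lem:disc-tol} and \ref{lem:tol-disc}, and replace the three theorems by direct arguments.

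For the upper bound we follow Matou\v{s}ek's outline of packing, chaining, and partial coloring. The main simplification is Lemma \ref{lem:polytope}, where a partial coloring is found as the maximizer of one explicit function. The lemma uses no probability. It holds for every polytope, so $r$ colors take no more work than two. In place of Haussler's lemma we use the older counting argument of Chazelle and Welzl \cite{CW89}, which suffices for halfspaces. For the lower bound, we use the orthogonality of the characters indexed by the points of an integer grid.

Smirnov \cite{Smi26} recently gave another proof of Matou\v{s}ek's bound in the plane, and extended it to triangles. It uses the packing lemma, estimates of Fisher information, and a theorem of Smirnov and Vershynin on random walks.

The proof of Theorem \ref{thm:points} occupies Sections \ref{sec:tools}, \ref{sec:upper}, and \ref{sec:lower}. It needs only calculus, separation of convex sets, and Bessel's inequality. Section \ref{sec:hyp} proves Theorem \ref{thm:hyperplanes} and is not used elsewhere.

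\section{Notation and tools from discrepancy theory}\label{sec:tools}

We write $\alpha=1/2-1/(2d)$, so that $1/4\le\alpha<1/2$ for $d\ge2$. Norms are Euclidean, and $O(\cdot)$ without subscripts hides an absolute constant.

Let $X$ be a set of $n$ points in $\R^d$. In Sections \ref{sec:tools}--\ref{sec:hyp} the points are labeled and may coincide. A \textit{range} is the intersection of $X$ with a halfspace. Open and closed halfspaces give the same ranges, which include $\emptyset$ and $X$. The \textit{distance} between two ranges is the size of their symmetric difference. The \textit{discrepancy} of a partition $X_1\sqcup\dots\sqcup X_r$ on a set $R\subseteq X$ is
\[
\max_{i\in[r]}\left|\,|X_i\cap R|-\frac{|R|}{r}\right|.
\]

\subsection{Partial colorings}

The partial coloring method is due to Beck \cite{Bec81} and Spencer \cite{Spe85}. The following is a variant of the lemma of Lovett and Meka \cite{LM15}, with exponential tails where they have Gaussian ones. Potential functions and second-order estimates have been used to steer walks toward a coloring \cite{LRR17,BLV22,PV23}. We use the same ingredients, but replace the walk by a single maximization.

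\begin{lemma}\label{lem:polytope}
Let $Q$ be a convex polytope containing the origin, let $v_1,\dots,v_m$ be vectors, and let $\lambda_1,\dots,\lambda_m\ge0$. There is a point $y\in Q$ that satisfies $|\langle v_k,y\rangle|\le\lambda_k\|v_k\|$ for all $k$ and lies in a face of $Q$ of dimension at most
\[
\|y\|^2+4\sum_{k=1}^m e^{-\lambda_k}.
\]
\end{lemma}

\begin{proof}
We may assume that the $v_k$ are unit vectors. Put
\[
\phi_k(y)=\frac{\cosh\langle v_k,y\rangle}{\cosh\lambda_k},\qquad \Phi=\sum_k\phi_k .
\]
The required inequalities say that $\phi_k(y)\le1$ for all $k$. Among the points of $Q$ that satisfy them, let $y$ maximize $\frac12\|y\|^2-\Phi(y)$. Comparison with the origin gives
\[
2\Phi(y)\le\|y\|^2+2\Phi(0)\le\|y\|^2+4\sum_k e^{-\lambda_k}.
\]

Let $F$ be the face of $Q$ with $y$ in its relative interior. Let $U$ be the space of vectors parallel to $F$ and orthogonal to every $v_k$ with $\phi_k(y)=1$. There are at most $\Phi(y)$ such $k$, so $\dim F\le\dim U+\Phi(y)$.

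For $u\in U$ and small $\varepsilon$, both points $y\pm\varepsilon u$ lie in $Q$ and satisfy the inequalities. The second derivative test therefore gives
\[
\|u\|^2\le\sum_k\phi_k(y)\langle v_k,u\rangle^2 .
\]
Summing over an orthonormal basis of $U$ yields $\dim U\le\Phi(y)$. Hence $\dim F\le2\Phi(y)$.
\end{proof}

\subsection{Packing and chaining}

Next we bound the number of ranges that can be far from each other. The proof is that of Chazelle and Welzl \cite{CW89}, phrased in terms of a rotating hyperplane.

\begin{lemma}\label{lem:packing}
Let $X$ consist of $n$ points in $\R^d$, where $d\ge1$, and let $0<\varepsilon\le1$. A family of ranges with pairwise distances greater than $\varepsilon n$ has at most $(8d/\varepsilon)^d$ members.
\end{lemma}

\begin{proof}
We may assume that $n>d$, as otherwise there are at most $2^d$ ranges. A small perturbation destroys no range, so we may also assume that no hyperplane contains $d+1$ of the points. A \textit{flag} is an ordered $d$-tuple of distinct points of $X$, together with a closed halfspace whose boundary contains them. There are at most $2n^d$ flags.

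Fix an integer $1\le k\le n/d$. We assign $k^d$ flags to each range $R$. Call $x\in X$ a \textit{mistake} of an affine function $f$ if $x\in R$ and $f(x)<0$, or if $x\notin R$ and $f(x)>0$. Start with a nonzero $f$ that has no mistakes.

Suppose we have chosen points $x_1,\dots,x_i$ at which $f$ vanishes, where $0\le i<d$. Take an affine function $g$, linearly independent of $f$, that also vanishes at them, and let $f_\theta=f\cos\theta+g\sin\theta$. Since $f_\pi=-f$, each of the other $n-i\ge k$ points has a first time $\theta\ge0$ at which it is a zero of $f_\theta$. List these points by their times, breaking ties arbitrarily. Choose any of the first $k$ as $x_{i+1}$, and replace $f$ by $f_\theta$ at the time of $x_{i+1}$. Only points listed earlier can become new mistakes, so there are at most $k-1$ of these.

After $d$ steps, the $k^d$ sequences of choices give $k^d$ different flags $(x_1,\dots,x_d,\{f\ge0\})$. For each of them, $X\cap\{f\ge0\}$ differs from $R$ only within the tuple and in at most $d(k-1)$ other points.

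If $\varepsilon n\ge2d$, take $k=\lfloor\varepsilon n/(2d)\rfloor$. Two ranges that share a flag are at distance at most $2dk\le\varepsilon n$, so the family has at most $2(n/k)^d$ members. If $\varepsilon n<2d$, take $k=1$. Then at most $2^d$ ranges share a flag, so there are at most $2(2n)^d$ ranges in all. In both cases the bound is at most $2(4d/\varepsilon)^d$.
\end{proof}

The usual chaining argument now writes all ranges as sums of a few long vectors and many short ones.

\begin{corollary}\label{cor:chain}
Let $X$ consist of $n$ points in $\R^d$, where $d\ge1$. There are sets $\Vc_0,\dots,\Vc_L\subseteq\{-1,0,1\}^X$ with
\[
|\Vc_j|\le(8d\,2^j)^d\qquad\text{and}\qquad\|v\|^2\le2^{1-j}n\quad\text{for } v\in\Vc_j,
\]
such that the indicator vector $\one_R$ of every range is a sum $v_0+\dots+v_L$ with $v_j\in\Vc_j$.
\end{corollary}

\begin{proof}
Let $\Nc_j$ be a maximal family of ranges with pairwise distances greater than $2^{-j}n$. Choose $L$ with $2^L>n$, so that $\Nc_L$ contains every range. By maximality, for $j\ge1$ each $R\in\Nc_j$ has a parent $R'\in\Nc_{j-1}$ at distance at most $2^{1-j}n$. Take $\Vc_j=\{\one_R-\one_{R'}:R\in\Nc_j\}$ for $j\ge1$, and $\Vc_0=\{\one_R:R\in\Nc_0\}$.
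\end{proof}

\subsection{Discrepancy with $r$ colors}

We apply Lemma \ref{lem:polytope} to a product of simplices, with one factor for each point.

\begin{theorem}\label{thm:disc}
For $d,r\ge2$, every set $X$ of $n$ points in $\R^d$ has a partition into $r$ parts, possibly empty, with discrepancy $O(d^{3/2}r^{1/(2d)}n^\alpha)$ on every range.
\end{theorem}

\begin{proof}
Let $S\subset\R^r$ be the simplex of probability vectors. A \textit{fractional coloring} is a point $z\in S^X$. The \textit{weight} of color $i$ in $R$ is $\sum_{x\in R}z_{x,i}$, and a point $x$ is \textit{undecided} if $z_x$ is not a vertex of $S$. We first show that any $z$ can be replaced by a fractional coloring with at most $n/2$ undecided points, while the weight of each color in each range changes by $O(d^{3/2}r^{1/(2d)}n^\alpha)$.

Take the sets $\Vc_j$ from Corollary \ref{cor:chain}. Define a real number $J$ and thresholds $\lambda_j$ by
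\[
(8d\,2^J)^d=\frac{n}{64r},\qquad\lambda_j=2d\max(j-J,0).
\]
Apply Lemma \ref{lem:polytope} to $Q=\frac13(S^X-z)$. For each $v\in\Vc_j$ and each color $i$, use the copy of $v$ in the coordinates of color $i$, with threshold $\lambda_j$. We obtain a fractional coloring $z'=z+3y$. Since $S$ has diameter $\sqrt2$, we have $\|y\|^2\le2n/9$. Thus $z'$ lies in a face of $S^X$ of dimension at most
\[
\frac{2n}{9}+4r\sum_j\frac{n}{64r}\,2^{(j-J)d}e^{-\lambda_j}
\le\frac{2n}{9}+\frac{n}{16}\sum_j2^{-|j-J|}\le\frac n2 .
\]
This face is a product of faces of $S$, and each undecided point gives a factor of positive dimension. So at most $n/2$ points are undecided. By Corollary \ref{cor:chain}, the weight of a color in a range changes by at most
\[
3\sum_j\lambda_j\sqrt{2^{1-j}n}
=6d\sqrt{2^{1-J}n}\,\sum_{j>J}(j-J)2^{-(j-J)/2}.
\]
The last sum is $O(1)$, and $2^{-J}n=8d(64r)^{1/d}n^{2\alpha}$. This gives the claimed bound.

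Now start from $z_x=(1/r,\dots,1/r)$ for all $x$, and apply this step repeatedly to the set of points that are still undecided. Ranges of $X$ restrict to ranges of that set, whose size at least halves each time. We end with a partition, and the errors add up to the stated bound because $\sum_{m\ge0}(2^{-m}n)^\alpha\le7n^\alpha$.
\end{proof}

\section{Tverberg partitions with tolerance}\label{sec:upper}

Small discrepancy gives large tolerance. This observation and its proof come from \cite[Lemma 1]{LS26}.

\begin{lemma}\label{lem:disc-tol}
Let $X$ consist of $n$ points in $\R^d$, and let $X_1\sqcup\dots\sqcup X_r$ be a partition with discrepancy at most $\Delta$ on every range. If $n>rt+r^2\Delta$, then the partition has tolerance $t$.
\end{lemma}

\begin{proof}
Suppose that the sets $P_i=\conv(X_i\setminus C)$ have no common point. We claim that $X$ is covered by ranges $R_1,\dots,R_r$ with $X_i\cap R_i\subseteq C$. If some $P_i$ is empty, take $R_i=X$ and let the other ranges be empty. Otherwise, separate $P_1\times\dots\times P_r$ from the diagonal of $(\R^d)^r$. This gives linear functions $\ell_i$ with $\sum_i\ell_i=0$ and $\sum_i\min_{P_i}\ell_i>0$, and we take $R_i=\{x\in X:\ell_i(x)<\min_{P_i}\ell_i\}$. In either case,
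\[
|C|\ge\sum_i|X_i\cap R_i|\ge\sum_i\Bigl(\frac{|R_i|}{r}-\Delta\Bigr)\ge\frac nr-r\Delta>t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:points}]
By Theorem \ref{thm:disc} and Lemma \ref{lem:disc-tol}, there is a number $B=O(d^{3/2}r^{5/2})$, with $B\ge r$, such that any $n$ points have a partition with tolerance $t$ unless
\begin{equation}\label{eq:fail}
n\le rt+Bn^\alpha .
\end{equation}
Since $Bn^\alpha\le(B^2+n)/2$, inequality \eqref{eq:fail} forces $n\le2rt+B^2\le4B^2t$. Substituting this into its right side gives $n\le rt+2B^2t^\alpha$. Hence $\Npt(t,d,r)\le rt+3B^2t^\alpha$.
\end{proof}

\section{Tolerance for families of hyperplanes}\label{sec:hyp}

Let $X$ be a family of $n$ hyperplanes in $\R^d$. In generic coordinates, each $h\in X$ has an equation $\langle a_h,q\rangle=b_h$ in which the last coordinate of $a_h$ is $1$. We may then regard $X$ as the set of points $(a_h,b_h)$ in an affine space of dimension $d$, or as the set of points $a_h$ in an affine space of dimension $d-1$. A \textit{wedge} is a set $A\cap A'\subseteq X$, where $A$ is a range of the first kind and $A'$ is a range of the second kind. For $d=r=2$, the next lemma follows from \cite[Theorem 1.2]{Smi26}.

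\begin{lemma}\label{lem:wedge}
For $d,r\ge2$, there is a partition of $X$ into $r$ parts with discrepancy $O(d^3r^{1/(2d)}n^\alpha)$ on every wedge.
\end{lemma}

\begin{proof}
Apply Corollary \ref{cor:chain} to the points $(a_h,b_h)$. For each nonzero $v\in\Vc_j$, apply it again to the points $a_h$ with $h$ in the support of $v$, and multiply the resulting vectors coordinatewise by $v$. Collecting those of level $l$ gives a set $\Vc_{j,l}$ of at most $(8d)^{2d}2^{jd+l(d-1)}$ vectors, each of squared norm at most $2^{2-j-l}n$. The indicator of a wedge is a sum with at most one term from each $\Vc_{j,l}$.

Repeat the proof of Theorem \ref{thm:disc} with these sets and with
\[
(8d)^{2d}2^{Jd}=\frac{n}{256r},\qquad s=s(j,l)=j+l-\frac{l}{2d}-J,\qquad\lambda_{j,l}=2d\max(s,0).
\]
In one step, the number of undecided points becomes at most
\[
\frac{2n}{9}+\frac{n}{64}\sum_l2^{-l/2}\sum_j2^{-|s|}\le\frac n2,
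\]
and the weight of a color in a wedge changes by at most
\[
12d\sqrt{2^{-J}n}\,\sum_l2^{-l/(4d)}\sum_{j:\,s>0}s\,2^{-s/2}=O(d^3r^{1/(2d)}n^\alpha).
\]
Wedges restrict to wedges, so the iteration is unchanged.
\end{proof}

Fixed point arguments for regression depth go back to \cite{ABET00}. We use Kakutani's theorem \cite{Kak41}: if $T$ assigns to each point of a nonempty compact convex set $Z\subset\R^m$ a nonempty convex subset of $Z$, and $T$ has closed graph, then $z\in T(z)$ for some $z$.

\begin{lemma}\label{lem:hyp-tol}
Let $X_1\sqcup\dots\sqcup X_r$ be a partition of $X$ with discrepancy at most $\Delta$ on every wedge. If $n>rt+2r^2\Delta$, then $\bigcap_iD(X_i\setminus C)\ne\emptyset$ whenever $|C|\le t$.
\end{lemma}

\begin{proof}
Fix $C$. Let $\sigma$ be a closed full-dimensional cell of the arrangement $X$, and let $u_h^\sigma=\pm a_h$ be the normal of $h$ pointing to the side that contains $\sigma$. The hyperplanes that receive a given sign form a range of the first kind. Thus every range of the point set $(u_h^\sigma)_{h\in X}$ is a disjoint union of two wedges. Lemma \ref{lem:disc-tol} gives a point
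\[
w_\sigma\in\bigcap_i\conv\{u_h^\sigma:h\in X_i\setminus C\}.
\]
Put $W(q)=\conv\{w_\sigma:q\in\sigma\}$ and $\beta=\max_h|b_h|$. For $q\in\sigma$ we have $\langle u_h^\sigma,q\rangle\ge-\beta$. Hence $\langle w,q\rangle\ge-\beta$ for all $w\in W(q)$.

Let $E$ be the closed ball of radius $\rho$ about the origin. Apply Kakutani's theorem on $E\times\conv\{w_\sigma\}_\sigma$ to the map
\[
(q,w)\longmapsto\{\text{minimizers of }\langle w,\cdot\rangle\text{ on }E\}\times W(q),
\]
whose graph is closed because the cells are closed. A fixed point satisfies $w\in W(q)$ and $-\rho\|w\|=\langle w,q\rangle\ge-\beta$. There are only finitely many sets $W(q)$, all compact, so for large $\rho$ this forces $0\in W(q)$.

For this $q$ and any direction $v$, some cell $\sigma\ni q$ has $\langle w_\sigma,v\rangle\le0$. Each $X_i\setminus C$ then contains an $h$ with $\langle u_h^\sigma,v\rangle\le0$. The ray from $q$ in direction $v$ meets $h$ or is parallel to it. So $q\in D(X_i\setminus C)$ for all $i$.
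\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyperplanes}]
By Lemmas \ref{lem:wedge} and \ref{lem:hyp-tol}, a suitable partition exists unless \eqref{eq:fail} holds, now with $B=O(d^3r^{5/2})$. As before, $\Nhyp(t,d,r)\le rt+3B^2t^\alpha$. Also $\Nhyp(t,d,r)>rt$, since every part needs more than $t$ members.
\end{proof}

\section{The lower bound for tolerance}\label{sec:lower}

We return to point sets. For a finitely supported function $\chi$ on $\R^d$, write $\chi(H)=\sum_{x\in H}\chi(x)$. As observed in \cite[Section 5]{LS26}, large tolerance forces any two parts to be balanced in all halfspaces.

\begin{lemma}\label{lem:tol-disc}
Let $X_1\sqcup\dots\sqcup X_r$ be a partition of $rt+p$ points with tolerance $t$, and let $\chi=\one_{X_1}-\one_{X_2}$. Then $\|\chi\|^2\ge2t$, and $|\chi(H)|\le p$ for every halfspace $H$.
\end{lemma}

\begin{proof}
Every part has more than $t$ points, so $\|\chi\|^2\ge2t$ and $|X_1|\le t+p$. Deleting $X_1\setminus H$ and $X_2\cap H$ makes the first two convex hulls disjoint, so this deletes more than $t$ points. Therefore
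\[
\chi(H)=|X_1|-|X_1\setminus H|-|X_2\cap H|\le p .
\]
Exchanging the two parts gives $-\chi(H)\le p$.
\end{proof}

It remains to show that such a balance is impossible on a grid when $p$ is small. The next lemma is the grid case of Alexander's bound \cite{Ale90}. Its proof belongs to the Fourier method of Roth and Beck (see \cite{BC87}), and is close in spirit to Kolountzakis's work on colored checkerboards \cite{Kol07}.

\begin{lemma}\label{lem:grid}
Let $\chi\colon\{1,\dots,M\}^d\to\R$ satisfy $|\chi(H)|\le p$ for every halfspace $H$. Then $\|\chi\|^2\le16\pi^2d^2Mp^2$.
\end{lemma}

\begin{proof}
Put $F(\xi)=\sum_x\chi(x)\bigl(e^{2\pi i\langle\xi,x\rangle}-1\bigr)$. The points $x$ are distinct nonzero integer vectors, so by orthogonality the integral of $|F|^2$ over any translate of $[0,1]^d$ is at least $\|\chi\|^2$.

Let $L=dM$ and $\xi\in(0,1/L]^d$, so that every $\langle\xi,x\rangle$ lies in $[0,1]$. The function $g(s)=\chi(\{x:\langle\xi,x\rangle\ge s\})$ satisfies $|g|\le p$. For integers $k\ge1$,
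\[
\int_0^1g(s)e^{2\pi iks}\,ds=\sum_x\chi(x)\int_0^{\langle\xi,x\rangle}e^{2\pi iks}\,ds=\frac{F(k\xi)}{2\pi ik}.
\]
Bessel's inequality gives
\[
p^2\ge\sum_{k\ge1}\frac{|F(k\xi)|^2}{4\pi^2k^2}.
\]
Now average over $\xi$. The point $k\xi$ is uniform in a cube of side $k/L$. For $k\ge2dL$, disjoint unit cubes fill a fraction at least $(1-L/k)^d\ge1/2$ of that cube, so the average of $|F(k\xi)|^2$ is at least $\|\chi\|^2/2$. Hence
\[
p^2\ge\frac{\|\chi\|^2}{8\pi^2}\sum_{k\ge2dL}\frac1{k^2}\ge\frac{\|\chi\|^2}{16\pi^2d^2M}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:points}]
Write $n=\Npt(t,d,r)=rt+p$. We may assume that $p\le t$, since otherwise the bound is clear. Then $M=\lceil n^{1/d}\rceil\le2(2rt)^{1/d}$. Choose any $n$ points of $\{1,\dots,M\}^d$. By the definition of $n$, they have a partition with tolerance $t$. Lemmas \ref{lem:tol-disc} and \ref{lem:grid} give $p\ge0$ and $2t\le16\pi^2d^2Mp^2$. Therefore
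\[
p\ge\frac{t^\alpha}{4\pi d\,(2r)^{1/(2d)}}\ge\frac{t^\alpha}{15\,d\,r^{1/4}}.\qedhere
\]
\end{proof}

\end{document}
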